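\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tw}{\operatorname{tw}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deformation spaces of Kleinian surface groups fail to be locally connected along entire quasiconformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Magid proved that $AH(S\times I)$ has points of non-local connectivity for every closed surface $S$ of genus $g\geq 2$. We give a condition on the parabolic curves of a geometrically finite group that forces it to be such a point, whatever its conformal boundary. For $g\geq 3$ this yields quasiconformal deformation spaces of complex codimension four at every point of which local connectivity fails. If a geometrically finite group has a deformation space of dimension $D$, with $D^2+9D<2g-2$, then $AH(S\times I)$ is locally connected there if and only if $D=0$. In this range we thus obtain the converse to a theorem of Brock, Bromberg, Canary, and Minsky.
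\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$, and let $AH(S\times I)$ be the space of conjugacy classes of discrete faithful representations $\pi_1(S)\to PSL(2,\C)$. The Ending Lamination Theorem \cite{BCM} classifies the points of this space, but it does not describe the topology. McMullen \cite{McE} showed that the interior self-bumps. Bromberg \cite{Br} proved that the analogous space for the punctured torus is not locally connected, and Magid \cite{Magid} proved the same for $AH(S\times I)$. Magid's points lie in a Maskit slice and come from a special choice of a punctured torus subgroup.

In the other direction, Brock, Bromberg, Canary, and Minsky \cite{BBCM} proved that $AH(S\times I)$ is locally connected at every group without parabolics and at every quasiconformally rigid group. See also Ohshika \cite{Oh2} and \cite{BBCLM}. Their hypotheses involve no conformal parameters. We show that hypotheses of the same kind can force local connectivity to fail.

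The parabolics of $\sigma\in AH(S\times I)$ determine a lower and an upper multicurve on $S$. For a surface $F$ of genus $g(F)$ with $b$ boundary components, put $\xi(F)=3g(F)-3+b$.

\begin{thm}\label{main}
Let $\sigma\in AH(S\times I)$ have upper multicurve $R$. Let $Z$ be a component of $S-R$, other than a pair of pants, such that $\sigma|_{\pi_1(Z)}$ is geometrically finite. Let $Y$ be a connected surface that shares a boundary curve with $Z$ and is formed by joining pairs of pants of $S-R$ along curves of $R$. If
\begin{equation}\label{size}
\xi(Y)\geq \xi(Z)+\max\{1,g(Z)\},
\end{equation}
then $AH(S\times I)$ is not locally connected at $\sigma$.
\end{thm}

The words upper and lower may be exchanged. The hypotheses are invariant under quasiconformal deformation, and $\sigma$ may have degenerate ends. For $g\geq3$ we can take $Z$ to be a one-holed torus and $Y$ a two-holed torus, which uses only four parabolic curves. This gives a quasiconformal deformation space of complex dimension $6g-10$ consisting entirely of points of non-local connectivity. For groups with few moduli we get a complete answer.

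\begin{cor}\label{converse}
Let $\sigma\in AH(S\times I)$ be geometrically finite, and suppose the complex dimension $D$ of its quasiconformal deformation space satisfies $D^2+9D<2g-2$. Then $AH(S\times I)$ is locally connected at $\sigma$ if and only if $D=0$.
\end{cor}

Without (\ref{size}), the method gives a generic statement in every genus. Let $GF(P,R)$ be the set of geometrically finite groups with lower multicurve $P$ and upper multicurve $R$.

\begin{thm}\label{generic}
Let $g\geq 2$, and suppose one of $P,R$ is neither empty nor a pants decomposition. Then $AH(S\times I)$ fails to be locally connected at each point of an open dense subset of $GF(P,R)$. The set of all points where $AH(S\times I)$ is not locally connected has Hausdorff dimension $12g-14$.
\end{thm}

We do not determine whether ``an open dense subset'' can always be replaced by all of $GF(P,R)$. In particular, (\ref{size}) cannot be met in genus two.

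The main technical result concerns the shape of the Maskit slice. If $P$ is a pants decomposition of a surface $\Sigma$, the representations that are Fuchsian with parabolic boundary on each pair of pants form an affine space $\M(P)\cong\C^{\xi(\Sigma)}$. The Maskit slice $GF(P,\emptyset)$ is open in this space. A \emph{cap} for a function $b$ on $\M(P)$ is a bounded open set $O$, together with a point $\eta\in O\cap GF(P,\emptyset)$, such that $\Re b(\eta)<\Re b(\rho)$ for every discrete faithful $\rho\in\partial O$.

\begin{thm}\label{caps}
Every non-constant complex affine function on $\M(P)$ has a cap.
\end{thm}

Here is an outline of the paper. Section \ref{background} collects background. In Section \ref{filling section} we show that local connectivity fails at $\sigma$ if the discrete groups obtained by twisting $\sigma$ along its parabolic curves include a bounded, isolated piece, which we call an island. This mechanism is Bromberg's \cite{Br}, and Magid \cite{Magid} carried it to closed surfaces. The underlying limits go back to Kerckhoff and Thurston \cite{KT}; compare Ito \cite{Ito} for the punctured torus. Theorem \ref{caps} is proved in Section \ref{cap section}.

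Section \ref{island section} constructs the islands. Near a cusp, the conformal structure on $Z$ rescales to an affine function on a Maskit slice, and a cap gives islands in some of its level sets. The difficulty is to reach one prescribed level set. We use the fact that the existence of an island is unaffected when the pants decomposition of $Y$ is moved by a mapping class of $Y$. These decompositions approximate every ending lamination on $Y$, and under (\ref{size}) the ending lamination supplies enough parameters to hit the prescribed value. The proofs are completed in Section \ref{final section}.

\section{Background Deformation Space Theory}\label{background}

\subsection{Kleinian Surface Groups}

Surfaces are compact and oriented, with negative Euler characteristic. We write $F-Q$ for $F$ cut along a multicurve $Q$. For disconnected surfaces all notation is read componentwise, and the Teichm\"uller space $\T$ carries the maximum of the Teichm\"uller metrics.

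Let $X(F)$ be the space of conjugacy classes of Zariski dense representations $\pi_1(F)\to PSL(2,\C)$ that are parabolic on $\partial F$. It is a smooth quasi-affine variety of dimension $2\xi(F)$. The discrete faithful classes form a closed subset $AH(F)$, and $AH(S)=AH(S\times I)$. We write $\rho|Z$ for the restriction to a subsurface, and put
\[
t_\delta(\rho)=\operatorname{tr}^2\rho(\delta)-4,\qquad t_Q=(t_\delta)_{\delta\in Q}.
\]

By Bonahon \cite{Bon}, each $\rho\in AH(F)$ has a lower and an upper \emph{datum}. A datum consists of a multicurve and, on each complementary component, a conformal structure or an ending lamination. It is \emph{finite} if it involves no ending lamination. For example, a pants decomposition is a finite datum. We write $[\nu^-;\nu^+]$ for the group with data $\nu^\pm$, and define holomorphic maps
\[
\Lambda_\nu:\T(F)\to X(F),\qquad \Lambda_\nu(u)=[\nu;u].
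\]
A group is \emph{regular} if it is geometrically finite and its upper multicurve is empty. We use the following standard results.

\begin{enumerate}
\item[(B1)] If $P,Q$ have no common curve, then $GF(P,Q)$ is open in $\{t_P=t_Q=0\}$, and the conformal boundary identifies it biholomorphically with $\T(F-P)\times\T(F-Q)$. Along it the differentials $dt_\delta$, $\delta\in P\cup Q$, are independent. See \cite[Chapter 8]{Kap}, and also \cite{CS}.
\item[(B2)] A point of $AH(F)$ is determined by its data. If its multicurves are $P,Q$, it lies in the closure of $GF(P,Q)$ \cite{BCM, Oh1}.
\item[(B3)] Length is continuous on $AH(F)\times\mathcal{ML}(F)$. The components of a lamination of length zero are parabolic curves or ending laminations \cite{Brock}. If two convergent sequences of measured laminations have limits that together fill $F$, and have bounded length in $\rho_j\in AH(F)$, then $\rho_j$ has a convergent subsequence \cite{Th}.
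\item[(B4)] The members of a holomorphic family in $AH(F)$ over a connected manifold are quasiconformally conjugate \cite{Sul}.
\item[(B5)] Suppose $\rho_j\to\rho$ in $AH(F)$, and a subsurface occurs with a fixed conformal structure, on a fixed side, in the conformal boundary of every $\rho_j$. Then it occurs in the same way for $\rho$. Indeed, the Riemann maps converge to a map onto a precisely invariant domain; see \cite{Bers}.
\end{enumerate}

\subsection{Degenerate Limits}

Let $p\mapsto\rho_p$ be a holomorphic map from a connected manifold $M$ to $\{t_P=t_Q=0\}\subset X(F)$, and let $U$ be the preimage of $GF(P,Q)$. Call $p\in\partial U$ \emph{generic} if $\rho_p$ has no parabolics besides those coming from $P\cup Q\cup\partial F$.

\begin{lem}\label{boundary}
Suppose $\emptyset\neq U\neq M$.\\
$(i)$ Every point of $\partial U$ is a limit of points $p$ with $\rho_p\notin AH(F)$.\\
$(ii)$ Generic points are dense in $\partial U$.\\
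$(iii)$ If $M$ is a bounded disk in $\C$ and $J\not\equiv0$ is a bounded holomorphic function on $U$, then $|J|$ is bounded away from zero along some sequence in $U$ converging to a generic point.
\end{lem}

\begin{proof}
Part $(i)$ follows from (B4). The non-generic points lie in a countable union $E$ of proper analytic subsets disjoint from $U$. For a ball $B$ about a point of $\partial U$, the set $B-E$ is connected and dense in $B$. It meets both $U$ and $M-\overline U$, so it meets $\partial U$. This proves $(ii)$.

Part $(iii)$ is Rad\'o's argument. Write $E=\{e_k\}$ and pick $p_0\in U$ with $J(p_0)\neq0$. Choose summable weights $\epsilon_k>0$ so that
\[
v(p)=\log|J(p)|+\sum_k\epsilon_k\log\frac{|p-e_k|}{\operatorname{diam}M}
\]
is finite at $p_0$. If $(iii)$ failed, $v$ would tend to $-\infty$ at every point of $\partial U$. Extended by $-\infty$, it would be subharmonic on $M$, finite at $p_0$, and equal to $-\infty$ on a nonempty open set. This is impossible.
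\end{proof}

Pants decompositions of $W$ \emph{tend to} an ending lamination $\lambda$ on $W$ if all their accumulation points in $\mathcal{PML}(W)$ are supported on $\lambda$. Every orbit of the mapping class group of $W$, with the boundary fixed, contains such a sequence, since this group acts minimally on $\mathcal{PML}(W)$.

\begin{lem}\label{cusps}
Let $\rho\in AH(F)$ have exactly one degenerate end, with ending lamination $\lambda$ on $W$. Assume that $W=F$ or that the parabolic curves of $\rho$ fill $F$. Let $P_j$ tend to $\lambda$, and obtain $\rho_j$ by replacing $\lambda$ with $P_j$ in the data of $\rho$. Then $\rho_j\to\rho$.
\end{lem}

\begin{proof}
The sequence is precompact by (B3). When $W=F$, we use $P_j$ and a fixed curve from the opposite side, which is parabolic or has bounded length by Bers' inequality. Otherwise we use the two multicurves of $\rho$. Any limit has all the geometrically finite ends of $\rho$ by (B5), and has $\lambda$ as an ending lamination by (B3). It equals $\rho$ by (B2).
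\end{proof}

\begin{lem}\label{leaves}
Let $\lambda$ be an ending lamination on $F$ and suppose $\rho_j\to\Lambda_\lambda(u)$ in $AH(F)$. Then $\rho_j=\Lambda_{\nu_j}(u_j)$ for large $j$, where $u_j\to u$ and $\Lambda_{\nu_j}\to\Lambda_\lambda$ locally uniformly.
\end{lem}

\begin{proof}
The limit has nonempty domain of discontinuity $\Omega$ and only peripheral parabolics. So the convergence is strong and the limit sets converge (see \cite{Evans} and \cite[Chapter 2]{McB}). Take a compact connected subset of $\Omega$ containing a point and its images under a generating set in its interior. For large $j$ it lies in an invariant component $\Omega_j$ for $\rho_j$. The domains $\Omega_j$ converge to $\Omega$ in the sense of Carath\'eodory, so their Riemann maps converge. This gives $\rho_j=\Lambda_{\nu_j}(u_j)$ with $u_j\to u$.

If $u_j'\to u'$, then $\Lambda_{\nu_j}(u_j')$ is conjugate to $\rho_j$ by a map of bounded dilatation. Hence this sequence is precompact and its limits have the form $\Lambda_\lambda(u'')$. The first paragraph shows that $u''=u'$.
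\end{proof}

\subsection{Skinning Maps}\label{skinning}

Let $Q\neq\emptyset$ be a multicurve on $\Sigma$, and let $a$ be a finite datum on $\Sigma-Q$. Write $a\cup Q$ for the resulting datum on $\Sigma$. Let $\nu$ be an ending lamination on $\Sigma$, or a finite datum each of whose curves crosses $Q$. The restriction of $[a\cup Q;\nu]$ to $\Sigma-Q$ is regular; in the first case this follows from the covering theorem \cite{Can}. So we can define $s_\nu(a)\in\T(\Sigma-Q)$ by
\[
[a\cup Q;\nu]\,|\,(\Sigma-Q)=\Lambda_a(s_\nu(a)).
\]
We vary $a$ by changing its conformal structures and keeping its multicurve. Then $s_\nu$ is holomorphic. It is also $1$-Lipschitz, because quasiconformal conjugacies restrict to subgroups.

Now let $\sigma\in GF(P,R)$ be a group for a surface $F$. Suppose $Q\subset R$ lies in a single component $\Sigma$ of $F-(R-Q)$. For $c\in\T(\Sigma-Q)$, obtain $\sigma_c$ by changing the upper conformal structure of $\sigma$ on $\Sigma-Q$ to $c$. Define $a(c)$ by $\sigma_c|(\Sigma-Q)=\Lambda_{a(c)}(c)$. The next lemma is the usual contraction argument for skinning maps; compare \cite{McI}.

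\begin{lem}\label{contraction}
If $c\neq c'$, then $d\big(s_\nu(a(c)),s_\nu(a(c'))\big)<d(c,c')$.
\end{lem}

\begin{proof}
The extremal maps from $c$ to $c'$ give a conjugacy from $\sigma_c$ to $\sigma_{c'}$ that is conformal on the lower part $\Omega^-$ of the domain of discontinuity of $\sigma_c$. Consider a lower component of the domain of discontinuity of a subgroup given by $\Sigma-Q$. Either it is a component of $\Omega^-$ or it meets the limit set of $\sigma_c$. In both cases it meets $\Omega^-$. So the induced map from $a(c)$ to $a(c')$ is conformal on an open subset of each component. Teichm\"uller's uniqueness theorem gives $d(a(c),a(c'))<d(c,c')$.
\end{proof}

\section{Twisting and Filling}\label{filling section}

\subsection{Complex Twists}

When $t_\delta(\rho)$ is small, write $\rho(\delta)=\pm\exp A$, where $A\in sl_2(\C)$ has small eigenvalues, and put $\rho(\delta)^w=\pm\exp(wA)$. A Dehn twist inserts $\rho(\delta)$ at each crossing with $\delta$. Inserting $\rho(\delta)^w$ instead defines $\tw_\delta^w\rho$, which is holomorphic in $(\rho,w)$. For a multicurve $Q$ we get $\tw_Q^w$, with $w\in\C^Q$. For $n\in\Z^Q$ the map $\tw_Q^n$ is induced by a mapping class. It is therefore defined everywhere and preserves $AH(F)$.

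Put $\theta(W)=-4\sin^2(\pi/W)$ for large $|W|$, and apply $\theta$ to vectors coordinatewise. If $t_\delta(\rho)=\theta(W)$, then $\rho(\delta)$ has complex length $\pm2\pi i/W$, so $\rho(\delta)^W=1$. Hence, for $n\in\Z^Q$,
\begin{equation}\label{twist}
t_Q(\rho)=\theta(n+w)\quad\Longrightarrow\quad \tw_Q^w\rho=\tw_Q^{-n}\rho .
\end{equation}
We write $n_j\to\infty$ if every coordinate of $n_j$ tends to infinity in absolute value. Since $AH(F)$ is closed, (\ref{twist}) gives the following.

\begin{lem}\label{upper}
Suppose $\rho_j\to\tau$ in $AH(F)$ and $t_Q(\rho_j)=\theta(n_j+w_j)$, where $n_j\to\infty$ in $\Z^Q$ and $w_j\to w$. Then $\tw_Q^w\tau\in AH(F)$.
\end{lem}

Note that $\theta'(W)=8\pi^2W^{-3}(1+O(W^{-2}))$. Suppose holomorphic functions $G_N$ converge to $G$ near $0\in\C^d$, and $n/N\to x\in(\mathbb{R}-\{0\})^d$. Then, uniformly for bounded $w,w'$,
\begin{equation}\label{zoom}
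N^3\big(G_N(\theta(n+w))-G_N(\theta(n+w'))\big)\to 8\pi^2\sum_k\frac{\partial_kG(0)}{x_k^{3}}(w_k-w_k').
\end{equation}

\subsection{Filling}

We use the filling theorem, which rests on \cite{HK, Br2, BB}, in the following form. Given $J>1$ and $\epsilon>0$, there is a constant $K$ with this property. If rank-$2$ cusps of a geometrically finite manifold are filled along slopes of normalized length at least $K$, then the filled manifold is hyperbolic with the same end invariants, the new core curves are geodesics, and the inclusion can be taken $J$-biLipschitz on the $\epsilon$-thick part. See \cite[Theorem 2.5]{Br} and \cite{Magid}, or \cite[Section 1]{FPS}, which allows rank-$1$ cusps and several fillings at once.

\begin{prop}\label{filling}
Let $\sigma_j\in GF(P_j,R)$ converge to $\sigma\in AH(F)$, and let $Q\subset R$ lie in one component $\Sigma$ of $F-(R-Q)$. Let $w_j\to w$ in $\C^Q$ and $n_j\to\infty$ in $\Z^Q$. Suppose that $\eta_j=(\tw_Q^{w_j}\sigma_j)|\Sigma$ is geometrically finite, that its lower multicurve contains $Q$, and that each of its upper curves crosses $Q$.

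Then for large $j$ there is a group $\rho_j$ with the lower datum of $\sigma_j$, such that $\tw_Q^{-n_j}\rho_j$ has the upper datum of $\eta_j$ on $\Sigma$ and that of $\sigma_j$ elsewhere. Moreover $\rho_j\to\sigma$, and $t_Q(\rho_j)=\theta(n_j+w_j')$ with $w_j'\to w$.
\end{prop}

\begin{proof}
By Thurston's hyperbolization theorem and Ahlfors--Bers theory, $(F\times I)-(Q\times\{\frac12\})$ has a geometrically finite structure $\hat M_j$ with the lower datum of $\sigma_j$ and the upper datum in the statement. Its fundamental group is
\[
\langle\, \pi_1(F),\ \beta_\delta\ (\delta\in Q)\mid[\beta_\delta,\delta]=1\,\rangle,
\]
where $\pi_1(F)$ is carried by $F\times\{\frac14\}$ and the $\beta_\delta$ are meridians.

We first identify the holonomy, using the notation of Section \ref{skinning} for $\sigma_j$. Let $\nu$ be the upper datum of $\eta_j$. The cover given by $F\times\{\frac14\}$ is $(\sigma_j)_{c}$ for some $c$. The cover given by $\Sigma\times\{\frac34\}$ has upper datum $\nu$, has $Q$ among its lower curves, and agrees with the first cover on $\Sigma-Q$. So it is $[a(c)\cup Q;\nu]$, and $c=s_\nu(a(c))$. The upper structure of $\sigma_j$ on $\Sigma-Q$ satisfies the same equation, since $\sigma_j$ and $\eta_j$ agree there. By Lemma \ref{contraction} the two covers are $\sigma_j$ and $\eta_j$. They differ by inserting $\beta_\delta$ at crossings with $\delta$. With $\beta_\delta$ suitably oriented, its holonomy is therefore $\sigma_j(\delta)^{w_{j,\delta}}$.

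Thus the holonomies of $\hat M_j$ converge. In particular there are basepoints, with injectivity radius bounded below, at which the generators have bounded length. The slopes $\beta_\delta\delta^{n_{j,\delta}}$ have normalized lengths tending to infinity, and we fill them. The filled manifold is $F\times I$ with the stated data; call its holonomy $\rho_j$. The filling maps are $(1+o(1))$-biLipschitz on larger and larger balls about the basepoints. Hence the filled and unfilled holonomies have the same limit. So $\rho_j\to\sigma$. The filled holonomy of $\beta_\delta$ commutes with $\rho_j(\delta)$ and tends to $\sigma(\delta)^{w_\delta}$, so it equals $\rho_j(\delta)^{w'_{j,\delta}}$ with $w_j'\to w$.

Fix $\delta$ and drop subscripts. The filling slope lifts to a loop in $\mathbb{H}^3$ that links the axis of $\rho(\delta)$ once. This loop is made of translates, by powers of $\rho(\delta)$, of paths of bounded length from the basepoint $o$ to $\rho(\delta)o$ and to $\rho(\delta)^{w'}o$. The axis leaves every compact set. So these paths are homotopic, in its complement, to $s\mapsto\rho(\delta)^so$ and $s\mapsto\rho(\delta)^{sw'}o$, for $0\le s\le1$. If $\ell$ is the complex length of $\rho(\delta)$, it follows that $(n+w')\ell=\pm2\pi i$. This says that $t_\delta=\theta(n+w')$.
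\end{proof}

\subsection{Islands}

Fix a multicurve $Q$ on $\Sigma$ and a point of $AH(\Sigma-Q)$. The points of $X(\Sigma)$ with this restriction form a single free orbit $V\cong\C^Q$ of $\tw_Q$, because each gluing is unique up to the centralizer of a parabolic. We call $V$ a \emph{twist orbit}.

\begin{defn}
An \emph{island} in $V$ is a bounded open set $O\subset V$ that contains a regular group and satisfies $\partial O\cap AH(\Sigma)=\emptyset$.
\end{defn}

\begin{prop}\label{criterion}
Let $\sigma\in AH(S)$ have upper multicurve $R$, and let $\emptyset\neq Q\subset R$ lie in one component $\Sigma$ of $S-(R-Q)$. If the $\tw_Q$-orbit of $\sigma|\Sigma$ has an island, then $AH(S)$ is not locally connected at $\sigma$.
\end{prop}

\begin{proof}
Regard the island $O$ as a subset of $\C^Q$, with $\sigma|\Sigma$ at the origin. For $w\in\partial O$ we have $\tw_Q^w\sigma\notin AH(S)$. By compactness the same holds for all $\rho$ in a neighborhood $\mathcal N$ of $\sigma$ in $AH(S)$. For large $n\in\Z^Q$, (\ref{twist}) shows that $t_Q(\mathcal N)$ misses $\theta(n+\partial O)$. Hence
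\[
C_n=\{\rho\in\mathcal N: t_Q(\rho)\in\theta(n+O)\}
\]
is open and closed in $\mathcal N$. It does not contain $\sigma$.

Choose $w\in O$ with $(\tw^w_Q\sigma)|\Sigma$ regular. By (B2), $\sigma$ is a limit of geometrically finite groups $\sigma_j$ with the same multicurves. The parabolic curves of $(\tw^w_Q\sigma)|\Sigma$ do not cross $Q$, so they are parabolic for $\sigma$ and hence for $\tw_Q^w\sigma_j$. By (B1), $(\tw^w_Q\sigma_j)|\Sigma$ is regular for large $j$. Proposition \ref{filling} now gives $\rho_j\in C_{n_j}$ converging to $\sigma$. Therefore no neighborhood of $\sigma$ contained in $\mathcal N$ is connected.
\end{proof}

\section{Affine Functions on the Maskit Slice}\label{cap section}

\subsection{Coordinates}

Let $Q=\{\delta_1,\dots,\delta_d\}$ be a pants decomposition of $\Sigma$. Let $F_k$ be the component of $\Sigma-(Q-\delta_k)$ containing $\delta_k$. The space $\M(Q)$ is a twist orbit. Kra's coordinates \cite{Kra} can be scaled to coordinates $z_k$ in which $\tw_Q^w$ is translation by $w$, and $z_k$ depends only on the restriction to $F_k$. With the appropriate convention for the direction of twisting, there are constants $0<c_0<C$ such that
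\begin{itemize}
\item $|\Im z_k|\geq c_0$ on $\M(Q)\cap AH(\Sigma)$;
\item $\{\Im z_k\geq C\text{ for all }k\}\subset GF(Q,\emptyset)$;
\item $\{\Im z_k\leq -C\text{ for all }k\}\subset GF(\emptyset,Q)$.
\end{itemize}
By (B2), $\Im z_k$ is positive at groups with lower multicurve $Q$ and negative at groups with upper multicurve $Q$.

Let $\tau=[P;Q]$ be a maximal cusp, so that $P$ is also a pants decomposition. By (B1), the functions $t_k=t_{\delta_k}$ are coordinates on $\M(P)$ near $\tau$. Let $\psi$ be the inverse chart. The \emph{coefficients} at $\tau$ of an affine function $b$ on $\M(P)$ are the numbers $a_k=\partial_k(b\circ\psi)(0)$.

\begin{lem}\label{pullback}
If $\sum r_ka_kz_k$ has a cap in $\M(Q)$ for some nonzero real numbers $r_k$, then $b$ has a cap in $\M(P)$.
\end{lem}

\begin{proof}
Identify $\C^d$ with $\M(Q)$ by $w\mapsto\tw_Q^w\tau$, and let $(O,w_*)$ be the cap. Define real $x_k$ by $8\pi^2x_k^{-3}=r_k$. Put $n_k=\lfloor Nx_k\rfloor$ and $O_N=\psi(\theta(n+O))$. By Proposition \ref{filling}, $O_N$ contains a point of $GF(P,\emptyset)$ whose parameter $w$ tends to $w_*$ as $N\to\infty$. By Lemma \ref{upper}, the parameters of points in $\partial O_N\cap AH(\Sigma)$ accumulate only on $\partial O\cap AH(\Sigma)$. So (\ref{zoom}) shows that $O_N$ gives a cap for large $N$.
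\end{proof}

\subsection{One Function with a Cap}

\begin{lem}\label{one cap}
For every pants decomposition $P$, some affine function on $\M(P)$ has a cap.
\end{lem}

\begin{proof}
Put $L=1+C/c_0$, and choose $h>C$ with $6dC/h<1/(2L^2)$. For any pants decomposition $Q$, the region $\{\Im z_k<-h\text{ for }k\geq2\}$ in $\M(Q)$ meets both $GF(\emptyset,Q)$ and its complement. By Lemma \ref{boundary} and (B5), it contains a group $[\lambda;Q]$ with $\lambda$ an ending lamination on $\Sigma$. By Lemma \ref{cusps} it contains $[P';Q]$ for some $P'$ in the mapping class group orbit of $P$. After moving $Q$, we may assume $P'=P$. Put $\tau=[P;Q]$ and $h_k=-\Im z_k(\tau)$. Then $h_1\geq c_0$, and $h_k>h$ for $k\geq2$.

Let $O_N$ consist of the points $\psi(\theta(W))$ with
\[
W_k=\frac N{p_k}+ih_ky_k,\qquad \frac1{3L}<p_k<2,\qquad 1<y_k<5L .
\]
The functions $v_k=W_k^{-2}$ extend to holomorphic coordinates at $\tau$, since $t_k=-4\sin^2(\pi\sqrt{v_k})$. On $\overline{O_N}$,
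\[
v_k=p_k^2N^{-2}-2ih_ky_kp_k^3N^{-3}+O(N^{-4}).
\]
Put $\omega_1=1$ and $\omega_k=3$ for $k\geq2$. Let $b_N$ be the affine function on $\M(P)$ that agrees to first order at $\tau$ with $\sum\omega_k(iN^3/h_k-3N^2)v_k$. The two functions differ by $O(N^3|v|^2)=O(1/N)$ on $\overline{O_N}$. Hence
\[
\Re b_N=\sum\omega_kE_k+O(1/N),\qquad E_k=2y_kp_k^3-3p_k^2 .
\]

For large $N$ the face $y_k=1$ misses $AH(\Sigma)$. Otherwise Lemma \ref{upper}, applied to the curve $\delta_k$, would give a point of $\M(Q)\cap AH(\Sigma)$ with $\Im z_k=0$. On the other three faces with index $k$ we have $E_k\geq-1/(3L^2)$, and $E_j\geq-1$ holds everywhere for all $j$. So on $\partial O_N\cap AH(\Sigma)$,
\[
\sum\omega_kE_k\geq-\frac1{3L^2}-3(d-1).
\]

Now take $p_1=1/L$, $p_k=1$ for $k\geq2$, and $y_k=1+C/h_k\leq L$. Apply Proposition \ref{filling} with $n_k=\lfloor N/p_k\rfloor$ and $w_k=i(h_k+C)$. It gives points of $O_N\cap GF(P,\emptyset)$ whose parameters tend to these values. At these values,
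\[
\sum\omega_kE_k\leq-\frac1{L^2}+3(d-1)\Big(-1+\frac{2C}h\Big)<-\frac1{2L^2}-3(d-1).
\]
So $b_N$ has a cap for large $N$.
\end{proof}

\subsection{Moving the Cusp}

We now fix $b$ and alter its coefficients by changing $\tau=[P;Q]$. Fix $k$ and a curve $\epsilon\neq\delta_k$ in $F_k$. There is a unique $w_0$ with $(\tw_{\delta_k}^{w_0}\tau)|F_k=[\delta_k;\epsilon]$, and $\Im w_0>0$. Put
\[
G=b\circ\psi,\qquad T(t,w)=t_\epsilon(\tw_{\delta_k}^w\psi(t)),\qquad \kappa(\delta_k,\epsilon)=T_w(0,w_0),
\]
where subscripts on $G$ and $T$ denote partial derivatives. The number $\kappa$ is nonzero by (B1), and it depends only on the oriented homeomorphism type of $(F_k,\delta_k,\epsilon)$.

Apply Proposition \ref{filling} to the single curve $\delta_k$. As $n\to+\infty$ we get maximal cusps $\tau_n=[P;Q_n]\to\tau$, where $Q_n$ is $Q$ with $\delta_k$ replaced by an $n$-fold Dehn twist $\epsilon_n$ of $\epsilon$. We call the passage from $\tau$ to $\tau_n$ a \emph{move}. Near $\tau_n$ write $t_k=\theta(n+w)$. Then $t_{\epsilon_n}=T(t,w)$ by (\ref{twist}). At $\tau_n$ we have $T=0$, $t_j=0$ for $j\neq k$, and $w\to w_0$; hence $w=w_0+O(n^{-2})$. By the chain rule, the coefficients at $\tau_n$ are
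\begin{equation}\label{move}
a_k'=\frac{G_k\,\theta'}{T_w+T_k\,\theta'},\qquad a_j'=G_j-a_k'T_j\quad(j\neq k),
\end{equation}
where $\theta'=\theta'(n+w)$ and all terms are evaluated at $\tau_n$. So $a_j'\to a_j$ for $j\neq k$. If $a_k\neq0$, then
\begin{equation}\label{rotate}
a_k'=\frac{8\pi^2a_k}{\kappa(\delta_k,\epsilon)\,n^3}\Big(1-\frac{3w_0}n+O(n^{-2})\Big).
\end{equation}

\begin{lem}\label{nonzero}
If $b$ is non-constant, there is a maximal cusp $[P;Q]$ at which all its coefficients are nonzero.
\end{lem}

\begin{proof}
At any maximal cusp some coefficient is nonzero. If another vanishes, we can find $j,k$ with $a_k\neq0$, $a_j=0$, and $\delta_j\subset\partial F_k$. It suffices to find a move at $\delta_k$ with $a_j'\neq0$ for large $n$, since nonzero coefficients stay nonzero. At $\tau_n$ we have $t_k\asymp n^{-2}$, so $G_j$ is either of exact order $n^{-2}$ or $O(n^{-4})$. Also $a_k'$ has exact order $n^{-3}$. By (\ref{move}) it is enough to find $\epsilon$ with $T_j(0,w_0)\neq0$.

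Consider the restriction of $\tw_{\delta_k}^w\psi(t)$ to $F_k$ when $t_j$ is the only nonzero coordinate of $t$, and calculate modulo $t_j^2$. We will find two curves $\epsilon,\epsilon'$ for which the relevant roots of $T=0$ are given by
\begin{equation}\label{roots}
\zeta^2=e\qquad\text{and}\qquad\zeta(\zeta+1)=e.
\end{equation}
Here $\zeta$ is a fixed nonzero multiple of $w$ plus a function of $t_j$, and $e=e(t_j)$ satisfies $e(0)=-1$ and $e'(0)\neq0$. At $e=-1$ the values of $|d\zeta/de|$ for the two equations are $1/2$ and $1/\sqrt3$. So the two roots $w$ have different derivatives in $t_j$. One of these derivatives is nonzero, and for that curve $T_j(0,w_0)\neq0$.

Suppose $F_k$ is a one-holed torus. Lift to $SL(2,\C)$ with $\operatorname{tr}\delta_k=2$, and let $K$ be the boundary trace, which is near $-2$. Let $\epsilon$ cross $\delta_k$ once. Its trace is affine in $w$. By the Fricke relation it equals $s\zeta$, where $s^2=K-2$ and $\zeta$ is a translate of $w$. The curve $\epsilon'=\epsilon^2\delta_k$ has trace $s^2\zeta(\zeta+1)-2$. The roots $\zeta=0,-1$ give elliptic elements, so they do not occur in $AH(F_k)$. Thus (\ref{roots}) holds with $e=4/(K-2)$.

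Suppose $F_k$ is a four-holed sphere. Lift so that the boundary traces $K_1,\dots,K_4$ are near $2$. A curve of trace $2$ would cut off a reducible pair of pants when $t_j=0$, so parabolic curves of groups in $AH(F_k)$ have trace $-2$. Put $q=4+\sum(K_l-2)$, so that $dq/dt_j\neq0$. Let $x_0=-2$, $x_1$, $x_2$ be the traces of $\delta_k$ and two curves forming a Farey triangle with it. Modulo $t_j^2$ the Fricke relation reads
\[
x_0^2+x_1^2+x_2^2+x_0x_1x_2=2q(x_0+x_1+x_2)+20-12q .
\]
Define $\zeta$ by $x_2-x_1=q(2\zeta+1)$. Using $(q-4)^2=0$ we get
\[
x_1=2+q\zeta^2,\qquad x_2=2+q(\zeta+1)^2 .
\]
The Dehn twist about $\delta_k$ is the product of the involutions exchanging the roots of the relation in $x_1$ and in $x_2$, so it shifts $\zeta$ by $\pm2$. Traces are polynomial in $w$, so $\zeta$ is a translate of $\pm2w$. Let $\epsilon$ have trace $x_1$, and let $\epsilon'$ be the curve with trace
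\[
2q-x_1x_2-x_0=2-\big(2+q\zeta(\zeta+1)\big)^2 .
\]
After discarding the roots at which some curve has trace $2$, we obtain (\ref{roots}) with $e=-4/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{caps}]
Start at the cusp $[P;Q]$ given by Lemma \ref{nonzero}. From now on we use only moves in which $\epsilon$ is the image of $\delta_k$ under a homeomorphism of $F_k$ fixing the boundary. Such moves preserve the mapping class group orbit of the labeled decomposition $Q$.

For these curves $\epsilon$, the arguments of $\kappa(\delta_k,\epsilon)$ take infinitely many values modulo $\pi$. To see this, apply the discussion of moves to the surface $F_k$ and the function $z_k$ on $\M(\delta_k)$. Its coefficient at a cusp $[\delta_k;\epsilon]$ is $1/\kappa(\delta_k,\epsilon)$. By (\ref{rotate}), moves from one such cusp give arguments of the form $\mathrm{const}-3\Im(w_0)/n+O(n^{-2})$, with $\Im w_0\neq0$.

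An infinite subset of a circle generates a dense semigroup. So by (\ref{rotate}), finitely many moves at $\delta_k$ bring $\arg a_k$ as close as we like to any given value modulo $\pi$. Taking each $n$ large changes the other coefficients as little as we like. We can therefore approximate any prescribed arguments for all $d$ coefficients at once.

By Lemma \ref{one cap}, some function $\sum\beta_kz_k$ has a cap in $\M(Q)$. This is an open condition on $\beta$, so we may assume every $\beta_k\neq0$. The condition is also unchanged when $Q$ is moved by a mapping class. After finitely many moves there are nonzero real $r_k$ for which $(r_ka_k)$ is so close to $\beta$ that $\sum r_ka_kz_k$ has a cap. Lemma \ref{pullback} completes the proof.
\end{proof}

\section{Constructing Islands}\label{island section}

\subsection{From Caps to Islands}

Let $Q$ be a pants decomposition of $\Sigma$ and $\DD$ a polydisk about $0\in\C^Q$. Put $\theta_N(w)=\theta((N,\dots,N)+w)$. Let $\psi:\DD\to X(\Sigma)$ and $f:\DD\to\C^m$ be holomorphic, with $t_Q\circ\psi=\mathrm{id}$, $\tau=\psi(0)\in AH(\Sigma)$, and $df(0)\neq0$.

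\begin{lem}\label{island}
There is a point $w_*\in\C^Q$, depending only on $\psi$ and $f$, with the following property. Suppose that
\begin{enumerate}
\item holomorphic maps $\psi_N,f_N$ converge to $\psi,f$ on $\DD$, and $t_Q\circ\psi_N=\mathrm{id}$;
\item there are finite data $\nu_N$ with $[\nu_N;Q]\to\tau$, and for large $N$ every regular group with lower datum $\nu_N$ in a fixed neighborhood of $\tau$ lies in $\psi_N(\DD)$;
\item $w_N\to w_*$, and for $c_N=f_N(\theta_N(w_N))$ the set $\psi_N(f_N^{-1}(c_N))$ is an open subset of a twist orbit $V_N$.
\end{enumerate}
Then $V_N$ has an island for all large $N$.
\end{lem}

\begin{proof}
Let $G$ be a coordinate of $f$ with $dG(0)\neq0$. Identify $\C^Q$ with $\M(Q)$ by $w\mapsto\tw_Q^w\tau$. By Theorem \ref{caps}, the function $b(w)=\sum\partial_kG(0)w_k$ has a cap $(O,w_*)$. We claim that
\[
I_N=\psi_N\big(f_N^{-1}(c_N)\cap\theta_N(O)\big)
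\]
is an island. It is open and bounded in $V_N$. Its boundary points have the form $\psi_N(\theta_N(w))$, with $w\in\partial O$ and $f_N(\theta_N(w))=c_N$. Suppose such a point lies in $AH(\Sigma)$ for infinitely many $N$. By Lemma \ref{upper} and (\ref{zoom}), we get in the limit a point $w\in\partial O\cap AH(\Sigma)$ with $b(w)=b(w_*)$. This contradicts the definition of a cap.

It remains to find a regular group in $I_N$. Let $B\subset GF(Q,\emptyset)$ be a closed ball about $w_*$. For large $N$ and all $w\in B$, the group $\tw_Q^w[\nu_N;Q]$ lies in $GF(Q,\emptyset)$. Proposition \ref{filling} gives regular groups $\rho_N(w)$ with lower datum $\nu_N$, which depend continuously on $w$ by (B1). It applies to every convergent sequence in $B$. So, uniformly on $B$, we have $\rho_N(w)\to\tau$ and $t_Q(\rho_N(w))=\theta_N(w')$ with $w'-w\to0$. By Brouwer's theorem the continuous map $w\mapsto w'$ takes the value $w_N$ for large $N$. By hypothesis 2, the corresponding regular group is $\psi_N(\theta_N(w_N))\in I_N$.
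\end{proof}

\subsection{Twisting Along One Curve}

Let $\gamma$ be a curve on $\Sigma$, and let $V\cong\C$ be the twist orbit over a regular point $\Lambda_a(c)$ of $AH(\Sigma-\gamma)$. Let $U\subset V$ be the set of regular groups. These have the form $[a\cup\gamma;x]$ with $x\in\T(\Sigma)$. By Klein--Maskit combination \cite{Maskit}, $U$ contains a half-plane. Also $U\neq V$, by Liouville's theorem applied to $x$. By (B5), each generic point of $\partial U$ is $[a\cup\gamma;\lambda]$ for an ending lamination $\lambda$ on $\Sigma$. At such a point $s_\lambda(a)=c$.

\begin{lem}\label{skin limit}
Let $[a\cup\gamma;x_j]\in U$ converge to $[a\cup\gamma;\lambda]$, and let $Q_j$ be pants decompositions tending to $\lambda$. For large $j$ every curve of $Q_j$ crosses $\gamma$. Both $s_{x_j}$ and $s_{Q_j}$ converge to $s_\lambda$ locally uniformly.
\end{lem}

\begin{proof}
The first claim holds because $\lambda$ crosses $\gamma$. For each $a'$, Lemma \ref{cusps} gives $[a'\cup\gamma;Q_j]\to[a'\cup\gamma;\lambda]$. The groups $[a'\cup\gamma;x_j]$ are conjugate to $[a\cup\gamma;x_j]$ by maps of bounded dilatation. So they form a precompact sequence whose limits have upper datum $\lambda$, and by (B5) they converge to $[a'\cup\gamma;\lambda]$. Restricting to $\Sigma-\gamma$ gives pointwise convergence of the maps $s$, and these are $1$-Lipschitz.
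\end{proof}

\begin{lem}\label{chart}
Let $P$ be the multicurve of $a$, and let $Q$ be a pants decomposition all of whose curves cross $\gamma$. Near $[a\cup\gamma;Q]$, the manifold $\{t_P=t_\gamma=0\}$ has holomorphic coordinates $(a',c',w)$, where $\rho|(\Sigma-\gamma)=\Lambda_{a'}(c')$ and $w$ is a twist parameter along $\gamma$. The functions $(a',t_Q)$ are also coordinates.
\end{lem}

\begin{proof}
The restriction of $[a\cup\gamma;Q]$ to $\Sigma-\gamma$ is regular, so the first claim follows from (B1) for $\Sigma-\gamma$. By (B1) for $\Sigma$, the map $t_Q$ is a submersion on this manifold, and $a'$ is a coordinate system on its zero set.
\end{proof}

\subsection{Varying the End over $Y$}

For the rest of this section, $\Sigma=Z\cup_\gamma Y$, where $m=\xi(Z)\geq1$ and (\ref{size}) holds. Fix an arbitrary regular group $H=\Lambda_a(c)\in AH(Z)$. For $y\in\T(Y)$, let $r_\nu(y)\in\T(Z)$ be the $Z$-component of $s_\nu(a\cup y)$.

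\begin{lem}\label{rank}
There are a pants decomposition $Q$ of $\Sigma$, all of whose curves cross $\gamma$, and a point $y_1\in\T(Y)$, such that $r_Q(y_1)=c$ and $r_Q$ is a submersion at $y_1$.
\end{lem}

\begin{proof}
Normalize $H$ so that $\gamma$ acts by $z\mapsto z+1$ and the upper domain $\Omega$ contains a half-plane $\{\Im z>h_0\}$ that is precisely invariant under $\langle\gamma\rangle$. Choose a basis of the integrable holomorphic quadratic differentials on $\Omega/H$ of the form
\[
\phi_k=(e^{2\pi in_kz}+\text{higher terms})\,dz^2,\qquad 1\leq n_1<\dots<n_m .
\]
These are sections of a line bundle of degree $m+g(Z)-1$ on the closed surface, and $\phi_k$ vanishes to order $n_k-1$ at the puncture $\gamma$. Hence $n_m\leq m+g(Z)\leq\xi(Y)$.

Next choose $y_0\in\T(Y)$ so that the first $\xi(Y)$ Fourier coefficients at $\gamma$ are coordinates on its space of integrable holomorphic quadratic differentials. To do so, fix the closed surface and the divisor $E$ of the other punctures. Since $\xi(Y)\geq2$, Riemann--Roch shows that $K^2(E)$ has $\xi(Y)-1$ independent sections, where $K$ is the canonical bundle. Place the last puncture at a point that is not a Weierstrass point of this linear system.

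Uniformize $y_0$ by a Fuchsian group $\Gamma_Y$ with lower domain $\Delta=\{\Im z>h\}$, with $\gamma$ acting by $z\mapsto z+1$. Put $\zeta=z-ih$. Choose differentials $\chi_j\,d\zeta^2$ for $\Gamma_Y$ whose coefficient of $e^{2\pi in_k\zeta}$ is $1$ if $j=k$ and $0$ otherwise. The Beltrami differentials $\mu_j=(\Im\zeta)^2\overline{\chi_j}$ give tangent vectors at $y_0$ that do not depend on $h$.

For large $h$, Klein--Maskit combination of $H$ and $\Gamma_Y$ gives a regular group $[a\cup y_0\cup\gamma;x]$. Extend $\mu_j$ invariantly to the translates of $\Delta$, and by zero elsewhere, to get $\tilde\mu_j$. Then
\begin{equation}\label{pairing}
\langle\phi_k,\,dr_x(\mu_j)\rangle=\int_{\Omega/H}\phi_k\,\tilde\mu_j .
\end{equation}
By the normal form in the amalgamated product, each translate of $\Delta$ is carried by an element of $H$ either onto $\Delta$, or into $A(\{\Im z\leq h_0\})$ for some $A\in\Gamma_Y-\langle\gamma\rangle$. By Shimizu's lemma, this last disk lies in the strip $-1/(h-h_0)\leq\Im\zeta\leq0$. So (\ref{pairing}) is an integral over $\{\Im\zeta\geq-1/(h-h_0)\}/\langle\gamma\rangle$. As $h\to\infty$, dominated convergence gives
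\[
e^{2\pi n_kh}\langle\phi_k,\,dr_x(\mu_j)\rangle\to\int_{\{\Im\zeta>0\}/\langle\gamma\rangle}e^{2\pi in_k\zeta}\,(\Im\zeta)^2\,\overline{\chi_j}.
\]
The limit is a diagonal matrix with positive diagonal entries.

The determinant of (\ref{pairing}) is thus a holomorphic function, not identically zero, on the set $U$ of regular groups in the twist orbit over $(H,\Gamma_Y)$. It is bounded, since each entry is at most $\|\phi_k\|_1\|\mu_j\|_\infty$. Apply Lemma \ref{boundary}$(iii)$ in a large disk, and then Lemma \ref{skin limit}. We get an ending lamination $\lambda_0$ on $\Sigma$ such that $r_{\lambda_0}(y_0)=c$ and $r_{\lambda_0}$ is a submersion at $y_0$. If $Q_j$ tends to $\lambda_0$, then $r_{Q_j}\to r_{\lambda_0}$. So $Q=Q_j$ works for large $j$.
\end{proof}

Fix this $Q$, and put
\[
\X=\{\rho\in X(\Sigma):\rho|Z=H,\ \rho|Y\in X(Y)\}.
\]
This is a smooth variety of dimension $2\xi(Y)+1$. For a lower datum $\nu$ on $Y$, let $\Psi_\nu(c',u,w)$ be obtained by gluing $\Lambda_a(c')$ to $\Lambda_\nu(u)$ with twist parameter $w$. Here $w$ is measured from a local holomorphic section over $X(Z)\times X(Y)$. There are $m+\xi(Y)+1=\xi(\Sigma)$ variables, so $t_Q\circ\Psi_\nu$ has a Jacobian determinant.

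\begin{lem}\label{base}
There are an ending lamination $\lambda$ on $Y$ and a point $\tau=[a\cup\lambda\cup\gamma;Q]=\Psi_\lambda(c,u,w)$ of $\X$ such that\\
$(i)$ $t_Q|\X$ is a submersion at $\tau$;\\
$(ii)$ $\tau$ is a limit of points of $\X\cap\{t_Q=0\}$ that are quasi-Fuchsian on $Y$;\\
$(iii)$ $t_Q\circ\Psi_\lambda$ has nonzero Jacobian at $(c,u,w)$.
\end{lem}

\begin{proof}
By Lemmas \ref{chart} and \ref{rank}, the point $\tau_1=[a\cup y_1\cup\gamma;Q]$ lies in $\X$, and $t_Q|\X$ is a submersion there. The fiber has dimension $\xi(Y)-m\geq1$ at $\tau_1$. Choose an irreducible algebraic curve in this fiber that passes smoothly through $\tau_1$. Remove its singular points and the finitely many points where $t_Q|\X$ is not a submersion, and call the result $M$.

Let $U\subset M$ be the open set of groups of the form $[a\cup y\cup\gamma;Q]$ with $y\in\T(Y)$. These are quasi-Fuchsian on $Y$. Bounded holomorphic functions on $M$ are constant, so $U\neq M$. By (B5), a generic point of $\partial U$ has the form $[a\cup\lambda\cup\gamma;Q]$ with $\lambda$ an ending lamination on $Y$. Its restriction to $Y$ has only peripheral parabolics and has nonempty domain of discontinuity, so it equals $\Lambda_\lambda(u)$ for some $u$. Every generic point satisfies $(i)$ and $(ii)$.

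Work near one generic point. For $p=\Psi_y(c,u,w)\in U$, let $J(p)$ be the Jacobian of $t_Q\circ\Psi_y$ at $(c,u,w)$, using fixed Bers coordinates. The function $J$ is holomorphic, and it is nonzero by Lemma \ref{chart}. By Lemma \ref{leaves}, as $p$ tends to any nearby generic point, $J(p)$ tends to the Jacobian in $(iii)$ at that point. In particular $J$ is bounded on the part of $U$ in a small disk about our generic point. Lemma \ref{boundary}$(iii)$ now gives a generic point satisfying $(iii)$.
\end{proof}

For a pants decomposition $P$ of $Y$, let $V(P)$ be the twist orbit along $\gamma\cup P$ whose restriction to $Z$ is $H$.

\begin{prop}\label{every}
For every $P$, the orbit $V(P)$ has an island.
\end{prop}

\begin{proof}
A mapping class supported in $Y$ that takes $P$ to $P'$ identifies $V(P)$ with $V(P')$ and preserves islands. So it suffices to treat one decomposition in the orbit of $P$.

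Take $\tau$ from Lemma \ref{base}. By $(iii)$, there are a neighborhood $B$ of $(c,u,w)$ and a polydisk $\DD$ with the following property. Whenever $\Lambda_\nu$ is close enough to $\Lambda_\lambda$ near $u$, the map $t_Q\circ\Psi_\nu$ is injective on $B$ and its image contains $\DD$. For such $\nu$ put
\[
\psi_\nu=\Psi_\nu\circ(t_Q\circ\Psi_\nu|_B)^{-1}:\DD\to X(\Sigma),
\]
and let $f_\nu:\DD\to\T(Z)\subset\C^m$ be the first component of $(t_Q\circ\Psi_\nu|_B)^{-1}$. The maps $f_\nu$ are submersions, and both $\psi_\nu$ and $f_\nu$ depend continuously on $\Lambda_\nu$. Let $w_*$ be the point that Lemma \ref{island} assigns to $\psi_\lambda$ and $f_\lambda$.

\smallskip
\emph{Step 1: solving $f_\nu(\theta_N(w_*))=c$ with $\nu$ an ending lamination.} By $(i)$, $\tau$ has arbitrarily small neighborhoods in $\X$ on which $t_Q$ is a product projection with connected fibers. By $(ii)$, the fiber over $0$ contains a point that is quasi-Fuchsian on $Y$. By Lemma \ref{boundary}$(i)$, it also contains a point whose restriction to $Y$ is not in $AH(Y)$. Both conditions are open, so for large $N$ the fiber over $\theta_N(w_*)$ contains points of both kinds.

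Apply Lemma \ref{boundary}$(ii)$ to this fiber, and let the neighborhoods shrink slowly with $N$. We obtain $\rho_N\to\tau$ in $\X$ such that $t_Q(\rho_N)=\theta_N(w_*)$, and $\rho_N|Y$ lies on the boundary of quasi-Fuchsian space and has only peripheral parabolics. By Lemma \ref{leaves}, $\rho_N|Y=\Lambda_{\lambda_N}(u_N)$, where $\lambda_N$ is an ending lamination, $u_N\to u$, and $\Lambda_{\lambda_N}\to\Lambda_\lambda$. Therefore $\rho_N=\psi_{\lambda_N}(\theta_N(w_*))$ and $f_{\lambda_N}(\theta_N(w_*))=c$.

\smallskip
\emph{Step 2: replacing the lamination by a pants decomposition.} Fix a large $N$, and let $P'$ tend to $\lambda_N$ within the orbit of $P$. By Lemmas \ref{cusps} and \ref{leaves}, $\Lambda_{P'}\to\Lambda_{\lambda_N}$, and so $f_{P'}\to f_{\lambda_N}$. Since $f_{\lambda_N}\circ\theta_N$ is a submersion at $w_*$, we can choose $P_N$ in the orbit of $P$ and a point $w_N$ with
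\[
f_{P_N}(\theta_N(w_N))=c,\qquad |w_N-w_*|<1/N .
\]
We can also arrange that $\Lambda_{P_N}(u_N)\to\Lambda_\lambda(u)$ as $N\to\infty$.

\smallskip
\emph{Step 3: the island.} We check the hypotheses of Lemma \ref{island} for $\psi_{P_N}$, $f_{P_N}$, and $\nu_N=a\cup P_N\cup\gamma$. Lemma \ref{leaves} gives $\Lambda_{P_N}\to\Lambda_\lambda$, and hence hypothesis 1.

By (B3), any projective limit of the $P_N$ has length zero in $\Lambda_\lambda(u)$, so $P_N$ tends to $\lambda$. Since $\gamma$ and $Q$ fill $\Sigma$, Lemma \ref{cusps} gives $[\nu_N;Q]\to\tau$. Now suppose regular groups with lower data $\nu_N$ converge to $\tau$ along a subsequence. Their restrictions to $Z$ and $Y$ are $\Lambda_a(c_N')$ and $\Lambda_{P_N}(u_N')$, where $c_N'\to c$ by (B1) and $u_N'\to u$ by Lemma \ref{leaves}. So these groups eventually lie in $\Psi_{P_N}(B)$, and hence in $\psi_{P_N}(\DD)$. This proves hypothesis 2.

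Finally, $\Lambda_{P_N}$ is an open embedding into $\M(P_N)$, so $\psi_{P_N}(f_{P_N}^{-1}(c))$ is an open subset of $V(P_N)$. This is hypothesis 3, with $c_N=c$. Hence $V(P_N)$ has an island for large $N$.
\end{proof}

\section{Where $AH(S\times I)$ is Not Locally Connected}\label{final section}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be a common boundary curve of $Z$ and $Y$, and let $P\subset R$ be the pants decomposition of $Y$. Then $\Sigma=Z\cup_\gamma Y$ is a component of $S-(R-(\gamma\cup P))$. The group $H=\sigma|Z$ is regular, and the twist orbit of $\sigma|\Sigma$ along $\gamma\cup P$ is $V(P)$. It has an island by Proposition \ref{every}, so Proposition \ref{criterion} applies. Complex conjugation exchanges the upper and lower sides, which gives the symmetric statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
If $D=0$, then $AH(S\times I)$ is locally connected at $\sigma$ by \cite{BBCM}. Suppose $D>0$. By symmetry, we may assume that the upper multicurve $R$ satisfies $0<\xi(S-R)\leq D$. Since $D<3g-3$, $R$ is nonempty.

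Let $Z_1,\dots,Z_p$ be the components of $S-R$ other than pairs of pants, with $\xi_k=\xi(Z_k)$ and $g_k=g(Z_k)$. Then $p\leq\sum\xi_k\leq D$, and $Z_k$ has $\xi_k+3-3g_k$ boundary curves. Join the pairs of pants of $S-R$ into maximal connected surfaces. Each such surface $Y$ is adjacent to some $Z_k$. If (\ref{size}) fails for every adjacent pair, then $|\chi(Y)|\leq\xi(Y)+1\leq\xi_k+g_k+1$. Adding Euler characteristics gives
\begin{align*}
2g-2&\leq\sum_k\big(\xi_k+1+(\xi_k+3-3g_k)(\xi_k+1+g_k)\big)\\
&\leq\sum_k(\xi_k+1)(\xi_k+4)\leq D^2+9D .
\end{align*}
This contradicts the hypothesis, so Theorem \ref{main} applies to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By symmetry, assume that $R$ is neither empty nor a pants decomposition. Choose $\gamma\in R$ bounding a component of $S-R$ that is not a pair of pants. Let $\Sigma$ be the component of $S-(R-\gamma)$ containing $\gamma$. Consider the set of $\sigma\in GF(P,R)$ for which the $\tw_\gamma$-orbit of $\sigma|\Sigma$ has an island. It is open, by (B1) and because $AH(\Sigma)$ is closed. By Proposition \ref{criterion}, it suffices to show that it is dense.

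Fix $\sigma=\sigma_c$, in the notation of Section \ref{skinning} with $Q=\gamma$. A generic boundary point of the regular groups in the twist orbit of $\sigma|\Sigma$ gives an ending lamination $\lambda$ with $s_\lambda(a(c))=c$. By Lemma \ref{contraction}, $s_\lambda\circ a$ maps each closed ball about $c$ into its interior. By Lemma \ref{skin limit} and Brouwer's theorem, there are a pants decomposition $Q$ of $\Sigma$, all of whose curves cross $\gamma$, and a fixed point $c_*$ of $s_Q\circ a$ as close to $c$ as we like.

Use Lemma \ref{chart} at $\tau=[a(c_*)\cup\gamma;Q]$. Let $\psi_{a'}(t)$ be the point with coordinates $(a',t)$, and let $f_{a'}(t)$ be its $c'$-coordinate. Then $f_{a'}$ is a submersion and $f_{a'}(0)=s_Q(a')$. Let $w_*$ be the point that Lemma \ref{island} assigns to $\psi_{a(c_*)}$ and $f_{a(c_*)}$. The maps
\[
c'\mapsto f_{a(c')}(\theta_N(w_*))
\]
converge uniformly near $c_*$ to $s_Q\circ a$. By Lemma \ref{contraction} and Brouwer's theorem, they have fixed points $c_N\to c_*$. Lemma \ref{chart} shows that the hypotheses of Lemma \ref{island} hold for $\psi_{a(c_N)}$ and $f_{a(c_N)}$, with $\nu_N=a(c_N)\cup\gamma$ and $w_N=w_*$. Here $V_N$ is the twist orbit over $\Lambda_{a(c_N)}(c_N)$, which is the orbit of $\sigma_{c_N}|\Sigma$. It has an island for large $N$, and density follows.

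In particular, the set where $AH(S\times I)$ is not locally connected contains a nonempty open subset of $GF(\emptyset,\gamma)$, which has real dimension $12g-14$. By \cite{BBCM}, this set lies in the countable union of the complex hypersurfaces $\{t_\delta=0\}$. Its Hausdorff dimension is therefore $12g-14$.
\end{proof}

\end{document}
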